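# Optimal operator Bernstein inequalities and operator moduli of continuity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We replace the Aleksandrov–Peller estimates for operator differences by two-sided estimates. For every fixed self-adjoint operator $A$, we determine up to absolute constants the worst-case size of $f(A+K)-f(A)$ in terms of $\|K\|$ and the exponential type, supremum norm and Lipschitz constant of $f$. For every order $m$, every modulus of smoothness and every exponential type, we construct one function that is extremal at all scales. In particular, the bound $\delta\log(1/\delta)$ for bounded Lipschitz functions and the constant $(1-\alpha)^{-1}$ in the operator Hölder inequality are optimal. This answers questions of Aleksandrov and Peller, whose lower bounds were $\delta\sqrt{\log(1/\delta)}$ and $(1-\alpha)^{-1/2}$.

## 1. Known and new results

For self-adjoint operators $A,K$ on a nonzero Hilbert space, put
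$$\Delta_K^mf(A)=\sum_{j=0}^m(-1)^{m-j}\binom mj f(A+jK).$$
Let $\Omega_m(f,\delta)$ be the supremum of $\|\Delta_K^mf(A)\|$ over bounded self-adjoint $A,K$ with $\|K\|\le\delta$. The scalar difference with step $t$ is $\Delta_t^mf$.

Let $\mathscr E_\sigma$ be the entire functions of exponential type at most $\sigma$, and set $\mathscr E_\infty=C(\mathbb R)$. An *$m$-modulus* is a nondecreasing function $\omega:(0,\infty)\to(0,\infty)$ with $\omega(0+)=0$ and $\omega(2t)\le2^m\omega(t)$. Write
$$H_m^\omega=\{f\in C(\mathbb R):\|\Delta_t^mf\|_\infty\le\omega(t)\text{ for all }t>0\},\qquad W(r)=\int_r^\infty\frac{\omega(t)}{t^{m+1}}\,dt .$$

### Previous results

Aleksandrov and Peller [1, Theorems 5.4, 5.8, 7.1], continuing [2], proved
$$\|\Delta_K^mf(A)\|\le\min(2,\sigma\|K\|)^m\|f\|_\infty\qquad(f\in\mathscr E_\sigma\cap L^\infty),\tag{1}$$
$$\Omega_m(f,\delta)\le C_m\,\delta^mW(\delta)\qquad(f\in H_m^\omega).\tag{2}$$
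For $\sigma\|K\|\le\pi$ they obtain the exact factor $2\sin(\sigma\|K\|/2)$ in place of the minimum in (1). The best subsequent results known to me are also theirs.

* For $\|f\|_\infty\le1$ and $\operatorname{Lip}f\le1$, (2) gives $\Omega_1(f,\delta)\le C\delta\log(2/\delta)$ when $\delta\le1$. In [3, §9] they construct such an $f$ with $\Omega_1(f,\delta)\ge c\delta\sqrt{\log(2/\delta)}$. The sharpness of (2), already for $m=1$, is stated as open in [3, §1].
* The best constant in the operator Hölder inequality of order $\alpha$ lies between $c(1-\alpha)^{-1/2}$ and $C(1-\alpha)^{-1}$. See [2] and [4, Theorem 7.1].
* If the spectrum of $A$ has $n$ points, then $\|f(A)-f(B)\|\le C(1+\log n)\operatorname{Lip}(f)\|A-B\|$, and this is sharp for suitable spectra. There is also an upper bound in terms of the metric entropy of the spectrum [3, §11].

### New results

Throughout, $0<\sigma\le\infty$, $\delta>0$ and
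$$\rho=\max(\delta,1/\sigma).$$
A set is *$\rho$-separated* if distinct points of it are at distance at least $\rho$.

**Theorem 1 (the optimal Bernstein inequality for each operator).** Let $A$ be any self-adjoint operator, bounded or not, and let $L,M>0$. Let $N$ be the largest cardinality of a $\rho$-separated subset of $\operatorname{sp}A$ of diameter at most $M/L$. Then
$$\sup\|f(A+K)-f(A)\|\asymp\delta\,\min(L,M/\rho)\,(1+\log N),$$
with absolute constants. The supremum is over self-adjoint $K$ with $\|K\|\le\delta$ and over $f\in\mathscr E_\sigma$ with $\|f\|_\infty\le M$ and $\operatorname{Lip}f\le L$.

To compare with (1), let $q=M/(L\rho)\ge1$. Then (1) gives a bound of order $L\delta q$. Theorem 1 replaces $q$ by $1+\log N\le1+\log(1+q)$, and shows that the resulting order is optimal for every $A$.

**Theorem 2 (all orders, moduli and types).** Let $\omega$ be an $m$-modulus.

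(a) Every $f\in H_m^\omega\cap\mathscr E_\sigma$ satisfies $\Omega_m(f,\delta)\le C_m\delta^mW(\rho)$.

(b) There is a single real function $f\in H_m^\omega\cap\mathscr E_\sigma\cap C^\infty$, with $\|f\|_\infty\le\sup\omega$, such that
$$\Omega_m(f,\delta)\ge c_m\,\delta^mW(\rho)\qquad\text{for all }\delta>0.$$

The positive constants depend only on $m$. Part (b) uses only finite matrices and includes the case $W\equiv\infty$.

Taking $\sigma=\infty$ shows that (2) is sharp for every $m$ and every $\omega$. When $W<\infty$, part (a) extends to unbounded $A$, because $\Delta_K^mf(A)$ is then a strong limit of differences at bounded operators [1, Theorem 7.3].

**Corollary 3.**

1. For $0<\alpha<m$, the best constant $C$ in
$$\|\Delta_K^mf(A)\|\le C\|K\|^\alpha\sup_{t>0}t^{-\alpha}\|\Delta_t^mf\|_\infty$$
satisfies $C\asymp_m(m-\alpha)^{-1}$.
2. Let $\sigma<\infty$ and $0<L\le\sigma^mM$. For $f\in\mathscr E_\sigma$ with $\|f\|_\infty\le M$ and $\|f^{(m)}\|_\infty\le L$, the best uniform constant in $\|\Delta_K^mf(A)\|\le C\|K\|^m$ satisfies $C\asymp_m L\,(1+\log(\sigma^mM/L))$.
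3. Every $f\in H_m^\omega$ satisfies $\Omega_m(f,\delta)=O(\omega(\delta))$ on $(0,\infty)$ if and only if $\delta^mW(\delta)=O(\omega(\delta))$.

*Proof.* For 1, apply Theorem 2 with $\omega(t)=t^\alpha$. For 2, take $\omega(t)=\min(Lt^m,M)$. The functions in question lie in $2^mH_m^\omega$, the function from (b) is among them, and $W(1/\sigma)=\frac Lm(1+\log(\sigma^mM/L))$. Part 3 is immediate. ∎

The main novelty is in the lower bounds. The upper bound of Theorem 1 is a localized, band-limited form of the entropy estimate in [3]. Theorem 2(a) follows by the method of [1].

### Tools

We use (1) and three other published facts.

**(F1)** [1, Theorem 5.3] If $\sigma<\infty$, $f\in\mathscr E_\sigma\cap L^\infty$ and $K$ is bounded, then $t\mapsto f(A+tK)$ extends to an entire function of type at most $\sigma\|K\|$.

**(F2)** [3, (1.2) and Theorem 5.1] If the spectra of self-adjoint $A,B$ lie in one $n$-point set and $R$ is bounded, then
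$$\|f(B)R-Rf(A)\|\le C(1+\log n)\operatorname{Lip}(f)\,\|BR-RA\|.$$

**(F3)** [3, Corollary 3.3] For $\ell>0$ there is $\kappa_\ell\in L^1(\mathbb R)$ with $\|\kappa_\ell\|_1\le2/\ell$ and $\int e^{isx}\kappa_\ell(s)\,ds=1/x$ for $|x|\ge\ell$.

For a continuous function of polynomial growth, membership in $\mathscr E_\sigma$ is equivalent to having Fourier spectrum in $[-\sigma,\sigma]$. Fix an even Schwartz function $\phi\ge0$ in $\mathscr E_1$ with integral $1$. Put $\phi_s(x)=s\phi(sx)$ and $\mu=\int|x|\phi(x)\,dx$, with the convention $g*\phi_\infty=g$. Then
$$\|g*\phi_\sigma-g\|_\infty\le\mu\operatorname{Lip}(g)/\sigma.\tag{3}$$

## 2. A Cantor set construction

Put $\mathfrak Dg(x,y)=(g(x)-g(y))/(x-y)$ for $x\ne y$, and $\mathfrak Dg(x,x)=0$. The entrywise product of matrices is denoted by $\circ$. The first lemma is a version of the comparison between operator and commutator moduli in [2, §10].

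**Lemma 4.** Let $E\subset\mathbb R$ be finite and $\ell$-separated, and let $A=\operatorname{diag}(x)_{x\in E}$. Let $S$ be a real symmetric matrix indexed by $E$, with zero diagonal and $\|S\|\le1$. Then
$$\|\mathfrak Dg\circ S\|\le4\|g\|_\infty/\ell.\tag{4}$$
For $0<\delta\le\ell$ there is a real symmetric $B$ with spectrum $E$ such that $\|B-A\|\le\delta$ and, for every $g$,
$$\|g(B)-g(A)\|\ge\tfrac\delta2\|\mathfrak Dg\circ S\|.$$

*Proof.* The matrix $R_0=\int\kappa_\ell(s)e^{isA}Se^{-isA}\,ds$ has zero diagonal and off-diagonal entries $S_{xy}/(x-y)$. It is real and skew-symmetric, with $\|R_0\|\le2/\ell$ and $[g(A),R_0]=\mathfrak Dg\circ S$. This proves (4).

Put $R=\delta R_0/2$, so that $\|R\|\le1$. The matrix $V=(I+R)(I-R)^{-1}$ is orthogonal, and for every $X$,
$$[X,V]=2(I-R)^{-1}[X,R](I-R)^{-1}.$$
Since $\|(I-R)^{-1}\|\le1$ and $\|I-R\|^2\le2$, we get
$$\|[X,R]\|\le\|[X,V]\|\le2\|[X,R]\|.$$
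Set $B=V^*AV$ and take $X=A$ and $X=g(A)$. ∎

Fix $n\ge1$ and $\ell>0$. Put $\ell_k=8^{k-1}\ell$ and
$$x_\varepsilon=\sum_{k=1}^n\varepsilon_k\ell_k,\qquad\varepsilon\in\{0,1\}^n.$$
The *level* of a pair $\varepsilon\ne\varepsilon'$ is the largest $k$ with $\varepsilon_k\ne\varepsilon'_k$. The points are $\ell$-separated, and at level $k$,
$$\tfrac67\ell_k\le|x_\varepsilon-x_{\varepsilon'}|\le\tfrac87\ell_k.\tag{5}$$
Let $M_k(g)$ be the mean of $\mathfrak Dg(x_\varepsilon,x_{\varepsilon'})$ over the pairs of level $k$, and put
$$\Lambda(g)=\sum_{k=1}^n(-1)^kM_k(g).$$

**Lemma 5.** We have $|\Lambda(g)|\le8\|g\|_\infty/\ell$. For $0<\delta\le\ell$ there are real symmetric $A,B$ with spectrum $\{x_\varepsilon\}$ such that $\|B-A\|\le\delta$ and, for all $g$,
$$\|g(B)-g(A)\|\ge\tfrac\delta4|\Lambda(g)|.$$

*Proof.* On $\ell^2(\{0,1\}^n)$, let $\Pi_k$ average over the first $k$ coordinates, with $\Pi_0=I$. The matrix $2\Pi_k-\Pi_{k-1}$ has entry $2^{1-k}$ at pairs of level $k$ and is zero elsewhere. Put
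$$S=\sum_{k=1}^n(-1)^k(2\Pi_k-\Pi_{k-1}).$$
The $\Pi_k$ are decreasing orthogonal projections. On the range of $\Pi_j-\Pi_{j+1}$, the matrix $S$ acts as the scalar $\sum_{k=1}^j(-1)^k+(-1)^j\in\{1,-2\}$. On the range of $\Pi_n$ it acts as $0$ or $-1$. Hence $\|S\|\le2$.

There are $2^n2^{k-1}$ ordered pairs of level $k$. Thus $\langle(\mathfrak Dg\circ S)u,u\rangle=\Lambda(g)$ for the constant unit vector $u$. Apply Lemma 4 to $S/2$. ∎

This already settles the Lipschitz case, by an explicit function.

**Example 6.** Construct a Cantor set in $[0,1]$ by removing the open middle three quarters of each remaining interval at each step. Define a $1$-Lipschitz function $g$ by $g(0)=0$, with $g'=(-1)^j$ on the gaps removed at step $j$ and $g'=0$ outside $[0,1]$. Then $\|g\|_\infty\le1$.

For $0<\delta\le\frac12$, take $n=\lfloor\log_8(7/\delta)\rfloor\ge1$ and $\ell=7\cdot8^{-n}\ge\delta$. The $x_\varepsilon$ are the left endpoints of the intervals remaining after step $n$. The segment joining a pair of level $k$ contains a gap of step $n+1-k$, which occupies at least three quarters of the segment. So $(-1)^{n+1-k}M_k(g)\ge\frac12$, and $|\Lambda(g)|\ge n/2$. Lemma 5 gives matrices $0\le A,B\le I$ with
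$$\|A-B\|\le\delta,\qquad\|g(A)-g(B)\|\ge\frac{n\delta}8\ge\frac\delta{48}\log_2\frac1\delta .$$

## 3. Every finite set is extremal

**Proposition 7.** There are absolute constants $c,C>0$ with the following property. For every nonempty finite $E\subset\mathbb R$ there are a real $1$-Lipschitz function $g$ and a real symmetric matrix $S$ indexed by $E$, with zero diagonal, such that
$$\|S\|\le1,\qquad\|\mathfrak Dg\circ S\|\ge c\log|E|-C.$$

We first extract a large, well-separated structure from $E$, in the spirit of metric Ramsey theory [5].

A sequence of nonempty finite sets $E_1,\dots,E_r$ is a *comb of length $r$* if, with $U_i=E_1\cup\dots\cup E_i$,
$$d_i:=\operatorname{dist}(E_i,U_{i-1})>0,\qquad d_i\ge3(\operatorname{diam}E_i+\operatorname{diam}U_{i-1})\qquad(2\le i\le r).$$
The convex hulls of $E_i$ and $U_{i-1}$ are then disjoint. The open gap $\Gamma_i$ between them occupies at least three quarters of the hull of $U_i$. The hulls of the $E_i$ and the gaps $\Gamma_i$ partition the hull of $U_r$.

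**Lemma 8.** There are absolute constants $N_0,p>0$ such that every set $E\subset\mathbb R$ of $N\ge N_0$ points contains a comb of even length $r\ge4$ with $|E_i|\ge N/r^p$ for all $i$.

*Proof.* Put $\eta=1/1440$. We first prove:

$(*)$ Every set of $N\ge2$ points contains a comb of some length $r\ge2$ with all $|E_i|\ge\eta N/r^2$.

For $N\le40$, take two singletons. Otherwise take a shortest closed interval containing at least $N/40$ points of $E$. After an affine change of variable it is $[0,1]$. Put $E_1=E\cap[0,1]$. By minimality, each half-open unit interval contains fewer than $N/40$ points, so $(-10,10)$ contains fewer than $N/2$.

Consider the shells $\{10^j\le|x|<10^{j+1}\}$ for $j\ge1$. Those with $j$ of a suitable parity contain at least $N/4$ points in total. Since $\sum s^{-2}<2$, there is $s\ge1$ such that $s$ of these shells contain at least $N/(8s^2)$ points each.

Divide each of these $s$ shells into $180$ intervals of length $10^{j-1}$, and keep the points in the most populated interval. List the resulting sets as $E_2,\dots,E_{s+1}$ in order of increasing $j$. Each has at least $\eta N/s^2$ points. If $E_i$ comes from shell $j$, then $U_{i-1}\subset[-10^{j-1},10^{j-1}]$. Hence
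$$d_i\ge9\cdot10^{j-1}\ge3(\operatorname{diam}E_i+\operatorname{diam}U_{i-1}),$$
which proves $(*)$.

Replacing the first member of a comb by a comb contained in that member gives another comb. Apply $(*)$ to $E$. As long as the length is at most $3$, apply $(*)$ again to the first member and make this replacement. At most two replacements are needed, and they are possible if $N\ge N_0:=2(9/\eta)^2$.

We obtain a comb of length $r'\ge4$ whose members have at least $(\eta/9)^2\eta N/r'^2$ points. Discard the last member if $r'$ is odd. The final length satisfies $r\ge4$ and $r'\le2r$, so a sufficiently large absolute $p$ works. ∎

On each comb we use a discrete Hilbert transform. This is a classical test matrix for lacunary spectra (compare [6]). We make it periodic so that its row sums vanish. Different generations of combs will then act on orthogonal subspaces.

**Lemma 9.** There are absolute constants $C_0,c_0>0$ such that, for each even $r\ge4$, some real symmetric $r\times r$ matrix $T$ has zero diagonal, zero row sums, norm at most $C_0$, and satisfies
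$$\frac1r\sum_{i\ne j}T_{ij}\theta_{ij}\ge c_0\log r$$
for every symmetric array $\theta$ with $(-1)^i\theta_{ij}\in[\frac12,1]$ whenever $i>j$.

*Proof.* Put $T_{ij}=(-1)^i/d$ if $i-j\equiv d\pmod r$ for an odd $d$ with $|d|\le r/4$. Put $T_{ij}=0$ otherwise. Nonzero entries have indices of opposite parity, so $T$ is symmetric. Its diagonal and row sums vanish.

The matrix $T$ is a diagonal sign matrix times a circulant. The eigenvalues of the circulant have the form $2i\sum'\sin(dt)/d$, where $\sum'$ runs over odd $d\in[1,r/4]$. These partial sums of the square-wave series are uniformly bounded, so $\|T\|\le C_0$.

For each such $d$, the $r-d$ pairs with $i-j=d$ have $T_{ij}\theta_{ij}\ge1/(2d)$. The $d$ pairs with $i-j=r-d$ have $T_{ij}\theta_{ij}\ge-1/d$. Therefore
$$\frac1r\sum_{i\ne j}T_{ij}\theta_{ij}\ge{\sum}'\frac1d\Big(1-\frac{3d}r\Big)\ge\frac14{\sum}'\frac1d\ge c_0\log r.\qquad∎$$

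*Proof of Proposition 7.* By induction on $N=|E|$ we construct a real $1$-Lipschitz $g$, a real symmetric $S$ with zero diagonal, and a real unit vector $u$ such that
$$\|S\|\le C_0,\qquad Su=0,\qquad\langle(\mathfrak Dg\circ S)u,u\rangle\ge\frac{c_0}p\log\frac N{N_0}.\tag{6}$$
Dividing $S$ by $C_0$ then proves the proposition. For $N<N_0$, take $S=0$.

For $N\ge N_0$, take a comb from Lemma 8. Let $(g_i,S_i,u_i)$ satisfy (6) on $E_i$, and extend $S_i$ and $u_i$ by zero to $E$. Define $g$ by $g'=g_i'$ on the hull of $E_i$, $g'=(-1)^i$ on $\Gamma_i$, and $g'=0$ elsewhere. Put
$$S=\sum_iS_i+\sum_{i,j}T_{ij}\,u_iu_j^{\mathsf T},\qquad u=r^{-1/2}\sum_iu_i.$$
The $u_i$ are orthonormal and $S_iu_i=0$. So the two sums defining $S$ act on mutually orthogonal subspaces, and $\|S\|\le C_0$. The diagonal of $S$ is zero, and $Su=0$ because the row sums of $T$ vanish.

If $x\in E_i$, $y\in E_j$ and $i>j$, then $\Gamma_i$ occupies at least three quarters of the segment between $x$ and $y$. Thus $(-1)^i\mathfrak Dg(x,y)\in[\frac12,1]$. The averages
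$$\theta_{ij}=\sum_{x,y}u_i(x)^2u_j(y)^2\,\mathfrak Dg(x,y)$$
therefore satisfy the hypothesis of Lemma 9. Consequently,
$$\begin{aligned}\langle(\mathfrak Dg\circ S)u,u\rangle&=\frac1r\sum_i\langle(\mathfrak Dg_i\circ S_i)u_i,u_i\rangle+\frac1r\sum_{i\ne j}T_{ij}\theta_{ij}\\&\ge\frac{c_0}p\log\frac N{r^pN_0}+c_0\log r=\frac{c_0}p\log\frac N{N_0}.\qquad∎\end{aligned}$$

## 4. Proof of Theorem 1

Dividing $f$ and $M$ by $L$, we may assume $L=1$. Denote the supremum in the theorem by $\mathcal S$.

Choose $x_0\in\operatorname{sp}A$. Taking $K=\delta I$ and $f(x)=\min(\rho,M)\sin((x-x_0)/\rho)$ gives
$$\mathcal S\ge\tfrac12\delta\min(1,M/\rho).\tag{7}$$
If $\rho>M$, then $N=1$, and (1) gives $\mathcal S\le2\delta M/\rho$. From now on assume $\rho\le M$.

### Lower bound

Let $E\subset\operatorname{sp}A$ be $\rho$-separated, with $|E|=N$ and $\operatorname{diam}E\le M$. Take $g,S$ from Proposition 7. Make $g$ constant on each side of the hull of $E$ and subtract a constant, so that $\|g\|_\infty\le M$. Then $f=g*\phi_\sigma$ is admissible. By (3) and (4),
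$$\|\mathfrak Df\circ S\|\ge c\log N-C-4\mu.$$

Let $\chi$ map $(x-\delta/2,x+\delta/2)$ to $x$ for each $x\in E$, and fix all other points. These intervals are disjoint because $\rho\ge\delta$. The operator $A_0=\chi(A)$ satisfies $\|A_0-A\|\le\delta/2$ and $\|f(A_0)-f(A)\|\le\delta/2$. Every $x\in E$ is an eigenvalue of $A_0$.

Choose one unit eigenvector for each $x\in E$. Apply Lemma 4 on their span, with $\delta/2$ in place of $\delta$, and leave $A_0$ unchanged on the orthogonal complement. We obtain a self-adjoint $B$ with $\|B-A\|\le\delta$ and
$$\mathcal S\ge\|f(B)-f(A)\|\ge\tfrac\delta4(c\log N-C-4\mu)-\tfrac\delta2.$$
Together with (7), this gives $\mathcal S\ge c'\delta(1+\log N)$.

### Upper bound

Let $f$ be admissible. We first show that
$$\|f(A+K)-f(A)\|\le Ct(1+\log N)\qquad\text{if }\|K\|\le t\text{ and }t\ge\rho.\tag{8}$$
This is trivial for $t>M$, so let $\rho\le t\le M$.

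*Rounding.* Apply the function $x\mapsto t\lfloor x/t\rfloor$ to $A$ and to $A+K$, obtaining $A'$ and $B'$. Then $K'=B'-A'$ has norm at most $3t$. The operator $X=f(B')-f(A')$ differs from $f(A+K)-f(A)$ by at most $2t$ in norm. The spectra of $A'$ and $B'$ lie in
$$Z=\{x\in t\mathbb Z:\operatorname{dist}(x,\operatorname{sp}A)\le2t\}.$$
An interval of length $3M$ contains at most $49N$ points of $Z$. Indeed, the relevant part of $\operatorname{sp}A$ lies in an interval of length $7M$, so it is covered by $7N$ intervals of radius $\rho$. Each concentric interval of radius $3t$ contains at most seven points of $t\mathbb Z$.

*Nearby blocks.* Let $P_j$ and $Q_j$ be the spectral projections of $A'$ and $B'$ for $[jM,(j+1)M)$. For bounded $Y$, put
$$Y^\flat=\sum_{|i-j|\le1}Q_iYP_j,\qquad\text{so that}\qquad\|Y^\flat\|\le3\sup_{|i-j|\le1}\|Q_iYP_j\|.$$
With $R=Q_iP_j$ we have $Q_iXP_j=f(B')R-Rf(A')$ and $B'R-RA'=Q_iK'P_j$. Only the restrictions of $B'$ and $A'$ to the ranges of $Q_i$ and $P_j$ matter here. For $|i-j|\le1$ their spectra together have at most $49N$ points. Hence (F2) gives $\|X^\flat\|\le Ct(1+\log N)$.

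*Distant blocks.* Define the weak integral
$$Y=\int\kappa_M(s)\,e^{isB'}\big(K'-(K')^\flat\big)e^{-isA'}\,ds,\qquad\|Y\|\le24t/M.$$
Let $B'v=xv$ and $A'w=yw$, with $v\in\operatorname{ran}Q_i$ and $w\in\operatorname{ran}P_j$. If $|i-j|\le1$, then $\langle Yw,v\rangle=0$. Otherwise $|x-y|\ge M$ and $\langle K'w,v\rangle=(x-y)\langle w,v\rangle$, so $\langle Yw,v\rangle=\langle w,v\rangle$.

Both operators have pure point spectrum. It follows that $X-X^\flat=f(B')Y-Yf(A')$, which has norm at most $48t$. This proves (8).

*Small perturbations.* If $\rho=\delta$, then (8) finishes the proof. Otherwise $\delta<\rho=1/\sigma$. For $\|K\|\le\delta$, put $\Phi(t)=f(A+tK/\delta)-f(A)$. By (F1), this bounded function has exponential type at most $\sigma$. By (8),
$$\|\Phi(t)\|\le C(\rho+|t|)(1+\log N).$$
Fix a Schwartz function $v$ with $\hat v=1$ near $[-1,1]$. Then
$$\Phi'(t)=\sigma\int\Phi(t-\rho s)\,v'(s)\,ds.$$
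Thus $\|\Phi'(t)\|\le C(1+\log N)$ on $[0,\delta]$. Integrating over this interval completes the proof. ∎

## 5. Proof of Theorem 2

Constants in this section depend only on $m$. The doubling condition implies
$$\omega(s)/s^m\le2^m\omega(t)/t^m\qquad(s\ge t).\tag{9}$$
A continuous function with bounded $\Delta_1^mf$ is $O((1+|x|)^m)$, so all convolutions below are defined.

### Part (a)

Assume $W(\rho)<\infty$. Put $r_k=2^k\rho$ for $k\ge0$, and consider the Jackson means
$$f_k(x)=\sum_{j=1}^m(-1)^{j-1}\binom mj\int f(x+jt)\,\phi_{1/r_k}(t)\,dt.$$
We have $f_k\in\mathscr E_{1/r_k}$ and $f-f_k=(-1)^m\int\Delta_t^mf\,\phi_{1/r_k}(t)\,dt$. By (9), $\|f-f_k\|_\infty\le C\omega(r_k)$.

Apply (1) to $f-f_0\in\mathscr E_\sigma$ and to each $f_j-f_{j+1}\in\mathscr E_{1/r_j}$. For $\|K\|\le\delta$ this gives
$$\|\Delta_K^m(f-f_k)(A)\|\le C\delta^m\sum_{j\ge0}\frac{\omega(r_j)}{r_j^m}\le C'\delta^mW(\rho).$$

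It remains to show that $\Delta_K^mf_k(A)\to0$. Take a Schwartz function $\zeta$ with $\hat\zeta(\xi)=(i\xi/(e^{i\xi}-1))^m$ near $[-1,1]$. Comparing Fourier transforms gives
$$f_k^{(m)}(x)=r_k^{-m}\int\Delta_{r_k}^mf_k(x-r_ks)\,\zeta(s)\,ds.$$
Since $\|\Delta_t^mf_k\|_\infty\le2^m\omega(t)$, we get $\|f_k^{(m)}\|_\infty\le C\omega(r_k)/r_k^m\to0$. So $f_k$ minus its Taylor polynomial of degree $m-1$ at $0$ tends to zero locally uniformly. The difference $\Delta_K^m$ annihilates such polynomials, and $A,K$ are bounded. This proves (a).

### Part (b)

**Step 1: building blocks.** Fix a real $\psi\in C_c^\infty((\frac12,\frac32))$ equal to $x^{m-1}/(m-1)!$ on $[\frac34,\frac54]$. Put
$$\gamma=2^m(1+\|\psi\|_\infty+\|\psi^{(m)}\|_\infty).$$
Given $n$ and $\ell$, use the notation $\ell_k,x_\varepsilon,M_k,\Lambda$ of §2. Set
$$b_1=\omega(\ell_1),\qquad b_k=\omega(\ell_k)-\omega(\ell_{k-1})\quad(k\ge2),\qquad a_k=b_k/\ell_k^m.$$
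Let $Y_k=\{\sum_{k<j\le n}\varepsilon_j\ell_j:\varepsilon_j\in\{0,1\}\}$, and define
$$\Psi_k(x)=\sum_{y\in Y_k}\psi\Big(\frac{x-y}{\ell_k}\Big),\qquad F=F_{\ell,n}=\sum_{k=1}^n(-1)^kb_k\Psi_k.$$

By (5), the set $Y_k$ is $6\ell_k$-separated, so the summands of $\Psi_k$ have disjoint supports. For $y\in Y_k$ and $e\in\{0,1\}$,
$$\Psi_k^{(m-1)}=e\,\ell_k^{1-m}\qquad\text{on }y+e\ell_k+[0,\ell_k/4].\tag{10}$$
Since $\frac32\sum_{j<k}\ell_j<\ell_k/4$, the intervals in (10) contain all the points $x_\varepsilon$ and the supports of all $\Psi_j$ with $j<k$. In particular, at any point at most one of the functions $\Psi_k^{(m)}$ is nonzero.

Split $F$ into the terms with $\ell_k\le t$ and those with $\ell_k>t$. Using (9), we obtain
$$\|\Delta_t^mF\|_\infty\le2^m\|\psi\|_\infty\sum_{\ell_k\le t}b_k+t^m\|\psi^{(m)}\|_\infty\max_{\ell_k>t}a_k\le\gamma\,\omega(t).\tag{11}$$
Similarly, $\|F\|_\infty\le\gamma\sup\omega$ and $\|F^{(m)}\|_\infty\le\gamma a_1$.

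Put $g=F^{(m-1)}$. By (10), $g(x_\varepsilon)=\sum_k(-1)^ka_k\ell_k\varepsilon_k$. Hence (5) gives
$$(-1)^kM_k(g)\ge\tfrac78a_k-\tfrac76\sum_{j<k}8^{j-k}a_j.$$
Summing over $k$,
$$\Lambda(g)\ge\Big(\frac78-\frac16\Big)\sum_ka_k\ge\frac23\sum_ka_k.\tag{12}$$

**Step 2: smoothing.** Given $\delta$, put $\lambda=48\gamma(m+\mu)$ and choose $\ell\in2^{\mathbb Z}$ with $\lambda\rho\le\ell<2\lambda\rho$. Set
$$h=\delta/m,\qquad G=F*\phi_\sigma,\qquad\tilde g=h^{1-m}\Delta_h^{m-1}G.$$
The function $\tilde g$ is an average of translates of $g*\phi_\sigma$ by at most $(m-1)h$. Since $\operatorname{Lip}g\le\gamma a_1$, (3) gives
$$\|\tilde g-g\|_\infty\le\gamma a_1(m+\mu)\rho\le a_1\ell/48.$$
By Lemma 5, $|\Lambda(\tilde g-g)|\le a_1/6$. So (12) yields $\Lambda(\tilde g)\ge\frac12\sum a_k$. Lemma 5 now provides matrices with $\|B-A\|\le h$ and
$$\|(\Delta_h^{m-1}G)(B)-(\Delta_h^{m-1}G)(A)\|\ge\frac{h^m}8\sum_ka_k.\tag{13}$$

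**Step 3: from mixed to pure differences.** Let $\tau_v$ denote translation by $v$, acting on functions on a real vector space. We use Kemperman's identity (see [7]):
$$\prod_{i=1}^m(\tau_{v_i}-1)=\sum_{J\subset\{1,\dots,m\}}(-1)^{|J|}\tau_{v_J}(\tau_{w_J}-1)^m,\qquad v_J=\sum_{i\in J}v_i,\quad w_J=-\sum_{i\in J}\frac{v_i}i.$$
To verify it, consider $\sum_{j=0}^m(-1)^j\binom mj\prod_i(\tau_{(1-j/i)v_i}-1)$. The terms with $j\ge1$ vanish, so this sum equals the left side. Expanding the products and summing over $j$ first gives the right side.

Apply the identity to the map $X\mapsto G(X)$ on symmetric matrices, at $X=A$, with $v_1=B-A$ and $v_2=\dots=v_m=hI$. Its left side is the matrix in (13), and $\|w_J\|\le\delta$. Hence there are finite symmetric matrices $A_1,K$ with
$$\|K\|\le\delta,\qquad\|\Delta_K^mG(A_1)\|\ge2^{-m-3}h^m\sum_ka_k.$$
Splitting the integral at the points $\ell_k$, we also have
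$$\int_\rho^{\ell_n}\frac{\omega(t)}{t^{m+1}}\,dt\le(2\lambda)^m\sum_{k=1}^n\frac{\omega(\ell_k)}{\ell_k^m}=(2\lambda)^m\sum_{j=1}^nb_j\sum_{k=j}^n\ell_k^{-m}\le\frac87(2\lambda)^m\sum_ja_j.$$
Therefore
$$\|\Delta_K^mG(A_1)\|\ge c_m\delta^m\int_\rho^{\ell_n}\frac{\omega(t)}{t^{m+1}}\,dt.\tag{14}$$

**Step 4: one function for all scales.** List the blocks $F_{\ell,n}$, for $\ell\in2^{\mathbb Z}$ and $n\ge1$, as $F_1,F_2,\dots$, with each block occurring infinitely often. Each $F_i$ has compact support, and each $G_i=F_i*\phi_\sigma$ vanishes at infinity. We may therefore choose $z_i$ inductively, so large that:

* the supports of the functions $F_i(\cdot-z_i)$ are disjoint, and the $i$th lies in $[i,\infty)$;
* $|G_j(x+z_i-z_j)|\le2^{-i-j}$ whenever $i\ne j$ and $|x|\le i$.

Put
$$f=\frac1{(m+1)\gamma}\Big(\sum_iF_i(\cdot-z_i)\Big)*\phi_\sigma.$$
A scalar difference of order $m$ involves $m+1$ points, and hence at most $m+1$ blocks. By (11), $f\in H_m^\omega$. The function $f$ is also real and smooth, belongs to $\mathscr E_\sigma$, and satisfies $\|f\|_\infty\le\sup\omega$.

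For $|x|\le i$ we have $|(m+1)\gamma f(x+z_i)-G_i(x)|\le2^{-i}$. So every function $G=F_{\ell,n}*\phi_\sigma$ is a locally uniform limit of translates of $(m+1)\gamma f$. Apply (14) and pass to the limit along the corresponding matrices $A_1+z_iI$. This gives
$$\Omega_m(f,\delta)\ge\frac{c_m\delta^m}{(m+1)\gamma}\int_\rho^{\ell_n}\frac{\omega(t)}{t^{m+1}}\,dt$$
for every $\delta$ and $n$. Letting $n\to\infty$ proves (b). ∎
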